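\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm,mathrsfs,enumerate,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{es}[teo]{Example}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\bbH}{\mathbb H}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\area}{\mathscr A}
\newcommand{\xva}{\bm X^\ast}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\title[Hilbert's nineteenth problem in Heisenberg groups]{Hilbert's nineteenth problem for the area functional in the Heisenberg groups}
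\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal regularity of smooth area minimizing $t$-graphs without characteristic points in the Heisenberg groups $\bbH^n$, $n\ge2$. They are Gevrey of order $2$, and they are real analytic along their characteristic curves. On the other hand, each of them is, on every relatively compact subdomain, a smooth limit of minimizers that are nowhere Gevrey of any order $s<2$. In particular, Hilbert's nineteenth problem has a negative answer for this functional.
\end{abstract}

\maketitle

\section{Introduction}

For $z=(x,y)\in\R^n\times\R^n$ set $z^*:=(-y,x)$ and $\xva(z):=2z^*$. If $\Omega\subset\R^{2n}$ is open and $u\in\BV(\Omega)$, the graph $\{t=u(z)\}$ in the Heisenberg group $\bbH^n\equiv\R^{2n}_z\times\R_t$ has sub-Riemannian area
\[
\area(u):=\int_\Omega|\nabla u+\xva|\ud z+|D^su|(\Omega),
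\]
see \cite{SCV}. Pinamonti, Serra Cassano, Treu and Vittone \cite{PSTV} showed that a boundary datum with the bounded slope condition has exactly one minimizer, and that this is a Lipschitz function. They also observed that nothing better holds for $n=1$. Outside the \emph{characteristic set} $\{\nabla u+\xva=0\}$, minimizers are governed by the equation
\begin{equation}\label{mse}
\dive\frac{\nabla u+\xva}{|\nabla u+\xva|}=0 .
\end{equation}

We call \emph{regular solution} a $C^\infty$ solution of \eqref{mse} whose characteristic set is empty. Regular solutions minimize $\area$ (Remark \ref{calib}). This paper asks whether they are real analytic. Theorem \ref{main} below shows that, for $n\ge2$, a typical one is nowhere analytic, and it identifies the regularity that holds instead.

The question has two sources. The first is Hilbert's nineteenth problem on the analyticity of extremals of variational integrals, for which minimal graphs are the model case; see \cite{Mooney} for its history. For Euclidean area minimizers, the passage from smoothness to analyticity is the last step of the regularity theory. The second source is the theory of minimal hypersurfaces in $\bbH^n$, where, to our knowledge, this step has not been examined.

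\medskip
Let us recall what is known. In $\bbH^1$ a regular solution is ruled by horizontal segments \cite{CHMY}, the equation has no smoothing effect, and there are minimizers of low regularity \cite{Pauls,CHY,SCV,PSTV}. Existence theorems in every dimension can be found in \cite{CHY,SCV,PSTV,PV}. For $n\ge2$ the linearization of \eqref{mse} is a H\"ormander operator. Capogna, Citti and Manfredini \cite{CCM} used this structure to prove that Lipschitz intrinsic minimal graphs obtained by vanishing viscosity are $C^\infty$. Entire regular solutions were recently constructed in \cite{GV}.

The sub-Laplacian of $\bbH^n$ is analytic hypoelliptic. However, the linear model for \eqref{mse} is the sub-Laplacian of a vertical hyperplane $\bbH^{n-1}\times\R$. This operator is of the type for which Baouendi and Goulaouic \cite{BG} found non-analytic solutions, a phenomenon greatly extended by M\'etivier \cite{Met}. Gevrey regularity for linear sums of squares was studied in \cite{DZ,BT}, and propagation of analytic singularities in \cite{GSS}. These results suggest our theorem, but they concern linear operators with analytic or Gevrey coefficients. In \eqref{mse}, even the direction of degeneracy depends on the unknown.

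The \emph{characteristic curves} of a regular solution $u$ are the integral curves of the vector field
\[
V:=-\tfrac14(\nabla u+\xva)^* .
\]
We write $G^s$ for the Gevrey class of order $s$, so that $G^1$ is the analytic class.

\begin{teo}\label{main}
Let $n\ge2$ and let $u$ be a regular solution in an open set $U\subset\R^{2n}$.
\begin{enumerate}[\rm(i)]
\item $u\in G^2(U)$.
\item Every characteristic curve $\gamma$ of $u$ is real analytic, and so is $(\partial^\beta u)\circ\gamma$ for every multi-index $\beta$.
\item For every open set $\Omega\Subset U$ there are regular solutions $u_j$ in $\Omega$, converging to $u$ uniformly with all derivatives, such that no $u_j$ is of class $G^s$ on any nonempty open subset of $\Omega$, for any $s<2$.
\end{enumerate}
\end{teo}

The property in (iii) is in fact generic in the sense of Baire. It yields smooth data on a ball whose minimizer is smooth up to the boundary, has no characteristic points, and is nowhere analytic (Example \ref{esball}). Statement (ii) is a higher dimensional counterpart of the ruling in $\bbH^1$, and it implies a unique continuation principle along characteristic curves (Corollary \ref{ucp}).

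We point out the limits of the theorem. It starts from smooth solutions, and it says nothing at characteristic points. We also do not know whether two regular solutions in a connected set coincide as soon as they agree on an open subset.

The proof rests on the fact that the flow of $V$ preserves the distribution along which \eqref{mse} is elliptic. This turns the flow into a holomorphic differential equation in a Hilbert space, whence (ii). In turn, (ii) lets us continue solutions of the linearized equation to complex times along a characteristic curve. A harmonic measure argument then shows that a wave packet of frequency $\mu^2$, emitted outside $\Omega$, reaches $\Omega$ with amplitude at least $\exp(-\mu^{1+\eps})$. This is incompatible with $G^s$ bounds for $s<2$.

Several of the tools are borrowed. The use of powers of a cut-off function is due to K.~Kato \cite{Kato}. The proof of (ii) combines the parameter trick of Angenent \cite{Ang} with an idea used for particle trajectories of ideal fluids, see \cite{Shn}. The complex deformation in Section \ref{secjac} is a variant of the distortion method for resonances \cite{Hun}.

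\medskip
Section \ref{secpre} collects the facts we need on Gevrey functions and sums of squares. Section \ref{secreg} describes the linearized operator and shows how to perturb a regular solution. Statements (i) and (ii) are obtained in Section \ref{secpos}, and the wave packets in Section \ref{secjac}. We complete the proof of Theorem \ref{main} in Section \ref{secfin}.

\section{Gevrey functions and subelliptic estimates}\label{secpre}

This section fixes the notation and recalls some known results. A smooth function $f$ on an open set belongs to $G^s$, $s\ge1$, if for every compact subset $K$ there is $M$ such that
\begin{equation}\label{gev}
\sup_K|\partial^\beta f|\le M^{|\beta|+1}(|\beta|!)^s\qquad\text{for all }\beta .
\end{equation}

\begin{oss}\label{gevfacts}
We use the following properties, see \cite{Rod} and, for b), \cite{Kom}.
\begin{enumerate}[a)]
\item $G^s$ is stable under differentiation, products, quotients with nonvanishing denominator, and composition. The constant $M$ of a composition is controlled by those of the two maps.
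\item The local flow of a $G^s$ vector field is $G^s$, jointly in time and initial point.
\item If $s>1$, every open interval contains the support of a nonzero $G^s$ function. If $f$ is supported in a compact interval $K\subset\R$ and satisfies \eqref{gev}, then $|\hat f(\omega)|\le C\exp(-c|\omega|^{1/s})$, where $C,c>0$ depend only on $K,M,s$.
\end{enumerate}
\end{oss}

We write $\|\cdot\|_m$ for the norm of the Sobolev space $H^m$ and $(\cdot,\cdot)$ for the $L^2$ product. On a ball or a torus of dimension $2n$, and for $m>n$, the space $H^m$ is a Banach algebra embedded in $C^0$.

Smooth real vector fields $X_1,\dots,X_N$ are \emph{of step two} if they and their commutators $[X_i,X_j]$ span the tangent space at each point. For such a family put
\[
\|v\|_{m,2}:=\|v\|_m+\sum_j\|X_jv\|_m+\sum_{i,j}\|X_iX_jv\|_m ,
\]
and consider an operator $L=\sum_jX_j^2+\sum_jb_jX_j+b_0$ with smooth coefficients.

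\begin{teo}[{\cite{Hor}, \cite[Theorem 16]{RS}}]\label{hrs}
If $X_1,\dots,X_N$ are of step two and the $b_j$ are real, then $L$ is hypoelliptic. Moreover, for every compact set $K$ there is $C$ such that $\|v\|_{0,2}\le C(\|\sum_jX_j^2v\|_0+\|v\|_0)$ for all smooth $v$ supported in $K$.
\end{teo}

\begin{lem}\label{hm}
Let $m\in\N$, let $K$ be compact, let $Y$ be a smooth real vector field and let $X_1,\dots,X_N$ be of step two. There is $C$ such that, for all smooth $v$ supported in $K$ and all $r\ge1$,
\begin{gather}
r\|Yv\|_m\le\|Y^2v\|_m+Cr^2\|v\|_m,\label{interp}\\
\|v\|_{m+1}\le C\|v\|_{m,2},\qquad \|v\|_{m,2}\le C(\|Lv\|_m+\|v\|_0).\label{max}
\end{gather}
Here $v$ may be vector valued and the $b_j$ may be matrices.
\end{lem}

\begin{proof}
Since $[\partial^\beta,Y]$ has order $|\beta|$, an integration by parts gives $\|Yv\|_m^2\le\|v\|_m(\|Y^2v\|_m+C\|Yv\|_m)$, which implies \eqref{interp}. The first inequality in \eqref{max} follows from the step two condition. For $|\beta|\le m$, the $L^2$ norm of $[\partial^\beta,X_iX_j]v$ is at most $C(\sum_l\|X_lv\|_m+\|v\|_m)$. Hence Theorem \ref{hrs}, applied to $\partial^\beta v$, gives
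\[
\|v\|_{m,2}\le C\Big(\|Lv\|_m+\sum_l\|X_lv\|_m+\|v\|_m\Big).
\]
We absorb the middle term by \eqref{interp}, and then use $\|v\|_m\le\eps\|v\|_{m+1}+C_\eps\|v\|_0$.
\end{proof}

Finally, we recall the Nash--Moser theorem in the form we need.

\begin{teo}[{\cite[Theorems II.3.1.1 and III.1.1.1]{Ham}}]\label{nm}
Let $\T$ be a torus and let $P$ be a smooth nonlinear differential operator on a neighbourhood $\mathcal U$ of $0$ in $C^\infty(\T)$, with $P(0)=0$. Assume that $DP(w)$ is bijective on $C^\infty(\T)$ for $w\in\mathcal U$, that $(w,f)\mapsto DP(w)^{-1}f$ is continuous, and that for some $k_0$
\[
\|DP(w)^{-1}f\|_k\le C_k\big(\|f\|_k+\|w\|_{k+k_0}\|f\|_0\big)\qquad\text{for all }k\in\N .
\]
Then $P$ has a smooth local inverse near $0$.
\end{teo}

\section{Regular solutions and their linearization}\label{secreg}

From now on $n\ge2$, and $u$ is a regular solution in $U$. We set
\[
\xi:=\nabla u+\xva,\qquad \lambda:=\langle\xi,\mathrm dz\rangle,\qquad\cD:=\ker\lambda=\xi^\perp ,
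\]
and we denote by $\phi_\tau$ the local flow of $V=-\xi^*/4$. Notice that $V$ is a section of $\cD$ and that $\xi=4V^*$. The linearization of \eqref{mse} at $u$ is
\[
Lv:=\dive(A(\xi)\nabla v),\qquad A(\xi):=\frac1{|\xi|}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
Locally, $\cD$ has an orthogonal frame $Y_1,\dots,Y_{2n-1}$ with $|Y_j|^2=|\xi|^{-1}$, which we call \emph{adapted}. In such a frame $A(\xi)=\sum Y_j\otimes Y_j$ and $L=\sum(Y_j^2+(\dive Y_j)Y_j)$.

\begin{lem}\label{struct}
The following hold.
\begin{enumerate}[\rm(i)]
\item $\phi_\tau^*\lambda=e^\tau\lambda$ and $\det D\phi_\tau=e^{n\tau}$.
\item Every family of vector fields spanning $\cD$ is of step two.
\item The components of $\Xi:=\nabla u-\xva$ solve $L\Xi_i=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\mathrm d\lambda(a,b)=4\langle a^*,b\rangle$, so $\mathrm d\lambda(V,\cdot)=\lambda$. Since $\lambda(V)=0$, Cartan's formula shows that the Lie derivative of $\lambda$ along $V$ is $\lambda$. This gives (i), because $(\mathrm d\lambda)^n$ is a constant multiple of the volume form.

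As $n\ge2$, there is locally a unit field $E$ orthogonal to $\xi$ and $\xi^*$. Both $E$ and $E^*$ lie in $\cD$, and $\lambda([E,E^*])=-\mathrm d\lambda(E,E^*)=-4$. This proves (ii).

Differentiating \eqref{mse} we get $\dive(A(\xi)\partial_i\xi)=0$. Since $D\xva$ is skew-symmetric, $\partial_i\xi=\nabla\Xi_i$, and (iii) follows.
\end{proof}

\begin{oss}\label{calib}
Let $B\Subset U$ be a ball, and let $v\in\BV(B)$ have the same trace as $u$. The unit field $\xi/|\xi|$ is divergence free, so that
\[
\area(v)\ge\int_B\frac{\xi}{|\xi|}\cdot\mathrm dDv+\int_B\frac{\langle\xi,\xva\rangle}{|\xi|}\ud z=\int_B|\xi|\ud z=\area(u).
\]
Smooth data on a ball satisfy the bounded slope condition. Therefore, by \cite[Theorem 1.1]{PSTV}, $u$ is the only minimizer in $\BV(B)$ with its boundary values.
\end{oss}

The next proposition converts solutions of the linearized equation into solutions of \eqref{mse}. Given a compact set $K\subset U$, we regard a bounded neighbourhood of $K$ in $U$ as a subset of a large flat torus $\T$.

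\begin{prop}\label{pert}
There exist a symmetric differential operator $\cL$, bijective on $C^\infty(\T)$ and equal to $-L$ near $K$, and a continuous map $S$ from a neighbourhood of $0$ in $C^\infty(\T)$ into $C^\infty(\T)$, with $S(0)=0$, such that:
\begin{enumerate}[\rm(i)]
\item $\|v\|_0^2+\int_K\langle A(\xi)\nabla v,\nabla v\rangle\ud z\le C(\cL v,v)$ for all $v\in C^\infty(\T)$;
\item if $f=0$ near a compact set $K'\subset K$, then $u+S(f)$ is a regular solution near $K'$;
\item $\|S(f)-\cL^{-1}f\|_{C^0}\le C\|f\|_{n+3}^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi$ be a cut-off function in the given neighbourhood of $K$, with $0\le\chi\le1$ and $\chi=1$ near $K$. For $w$ small in $C^1(\T)$ define
\[
P(w):=-\dive\Big(\chi^2\Big(\frac{\xi+\nabla w}{|\xi+\nabla w|}-\frac\xi{|\xi|}\Big)+(1-\chi)^2\nabla w\Big)+(1-\chi)^2w .
\]
Let $X_1,\dots,X_{4n}$ be the columns of the matrices $\chi|\xi+\nabla w|^{1/2}A(\xi+\nabla w)$ and $(1-\chi)I$. Denoting formal adjoints by $\dagger$, we have
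\[
\cL_w:=DP(w)=\sum_jX_j^\dagger X_j+(1-\chi)^2 .
\]
The $X_j$ are of step two, because the proof of Lemma \ref{struct}\,(ii) does not use the equation. We proceed in three steps.

\emph{Step 1: for $w$ near $0$, with $C$ independent of $w$,}
\begin{equation}\label{half}
\|v\|_{1/2}^2+\sum_j\|X_jv\|_0^2\le C(\cL_wv,v).
\end{equation}
We follow Kohn \cite{Kohn}. Write $\partial_l=\sum c_jX_j+\sum c_{ij}[X_i,X_j]$, with coefficients bounded in $C^1$ uniformly in $w$. Let $R_l:=(1-\Delta)^{-1/2}\partial_l$. The operators $R_l$ and $[X_j,R_l]$ are bounded on $L^2$, with norms controlled by finitely many derivatives of $w$. One integration by parts thus gives
\[
|(\partial_lv,R_lv)|\le C\Big(\sum_j\|X_jv\|_0^2+\|v\|_0^2\Big).
\]
Summing over $l$, we get \eqref{half} with an additional term $C\|v\|_0^2$ on the right.

If this term could not be removed, there would be $w_h\to0$ and $v_h$ with $\|v_h\|_0=1$ and $(\cL_{w_h}v_h,v_h)\to0$. A subsequence of $v_h$ would converge in $L^2$. Its limit would be annihilated by the fields $X_j$ corresponding to $w=0$, hence constant. It would also vanish where $\chi<1$, a contradiction.

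\emph{Step 2: if $\cL_wv=f$, then}
\begin{equation}\label{tame}
\|v\|_k\le C_k\big(\|f\|_k+\|w\|_{C^{k+3}}\|f\|_0\big).
\end{equation}
For $|\beta|\le k$ and $X=X_j$ we have
\[
[\partial^\beta,X^\dagger X]=X^\dagger[\partial^\beta,X]+X[\partial^\beta,X^\dagger]+[[\partial^\beta,X^\dagger],X].
\]
Since $X=-X^\dagger-\dive X$, it follows that $\cL_w\partial^\beta v=\partial^\beta f+\sum_jX_j^\dagger h_j+h_0$. Each $h_j$ is a sum of derivatives of $v$ of order $l\le k$, with coefficients bounded by $C_k(1+\|w\|_{C^{k-l+3}})$. The standard interpolation inequalities give
\[
\|h_j\|_0\le C_k(\|v\|_k+\|w\|_{C^{k+3}}\|v\|_0).
\]
Applying \eqref{half} to $\partial^\beta v$, we find
\[
\|v\|_{k+1/2}\le C_k(\|f\|_k+\|v\|_k+\|w\|_{C^{k+3}}\|v\|_0).
\]
Now \eqref{tame} follows from $\|v\|_k\le\eps\|v\|_{k+1/2}+C_\eps\|v\|_0$ and from the bound $\|v\|_0\le C\|f\|_0$ given by \eqref{half}.

\emph{Step 3: conclusion.} By \eqref{half}, the Lax--Milgram lemma and hypoellipticity, $\cL_w$ is bijective on $C^\infty(\T)$. The continuity of $(w,f)\mapsto\cL_w^{-1}f$ follows from \eqref{tame} and from $\cL_w^{-1}-\cL_{w'}^{-1}=\cL_w^{-1}(\cL_{w'}-\cL_w)\cL_{w'}^{-1}$. Let $S$ be the local inverse of $P$ given by Theorem \ref{nm}, and set $\cL:=\cL_0$. Statements (i) and (ii) are clear.

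Put $m:=n+1$, and restrict $S$ to a convex neighbourhood of $0$ on which $\|S(f)\|_{C^{m+5}}$ is small. Then $w:=S(f)=\int_0^1\cL_{S(tf)}^{-1}f\ud t$ satisfies $\|w\|_{m+2}\le C\|f\|_{m+2}$. By \eqref{tame} and Taylor's formula,
\[
\|w-\cL^{-1}f\|_m\le C\|\cL w-P(w)\|_m\le C\|w\|_{m+2}^2 ,
\]
which proves (iii).
\end{proof}

\section{Gevrey regularity and analyticity along characteristic curves}\label{secpos}

Here we prove the two positive statements of Theorem \ref{main}. The proofs are independent of each other.

\begin{prop}\label{gevrey}
Every regular solution is of class $G^2$.
\end{prop}

\begin{proof}
Fix a ball $B\Subset U$, an adapted frame $Y_j$ near $\overline B$, a function $\chi\in C_c^\infty(B)$ and an integer $m>n$. All norms are taken on $B$. For $k\ge1$ put
\[
[k]:=\max\{k-4,0\},\qquad M_k:=\max_{|\beta|=k-1}\|\chi^{2[k]}\partial^\beta\xi\|_m .
\]
For $k\ge3$, the components of these $\partial^\beta\xi$ are the derivatives of $u$ of order $k$. It suffices to find $C_0,R\ge1$ such that
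\begin{equation}\label{goal}
M_k\le C_0R^{[k]}([k]!)^2\qquad\text{for all }k .
\end{equation}
Below, $C$ denotes constants independent of $k$, $C_0$ and $R$.

\emph{Step 1: the differentiated equation.} For vectors $a,b$ and a matrix $H$ let
\[
\mathcal T(a,b,H):=\langle a,b\rangle\operatorname{tr}H-\tfrac12\big(\langle Ha,b\rangle+\langle Hb,a\rangle\big).
\]
Then $|\xi|^3\dive(\xi/|\xi|)=\mathcal T(\xi,\xi,D\xi)$. For $|\beta|=k\ge5$ we obtain
\[
\sum_{\beta_1+\beta_2+\beta_3=\beta}\frac{\beta!}{\beta_1!\beta_2!\beta_3!}\,\mathcal T(\partial^{\beta_1}\xi,\partial^{\beta_2}\xi,\partial^{\beta_3}D\xi)=0 .
\]
Write $k_i:=|\beta_i|$. The three terms in which some $k_i$ equals $k$ add up to $|\xi|^3L\partial^\beta u$. The terms with $k_3=k-1$ add up to
\[
\sum_l\beta^{(l)}\operatorname{tr}\Big(\partial_l\Big(|\xi|^3\sum_jY_j\otimes Y_j\Big)\,\nabla^2\partial^{\beta-e_l}u\Big),
\]
where the $\beta^{(l)}$ are the entries of $\beta$. This is a combination of functions $Y_j\partial^{\beta'}u$ with $|\beta'|=k$, whose coefficients are $O(k)$ in $H^m$. The remaining terms have
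\begin{equation}\label{range}
k_1+k_2+k_3=k,\qquad k_1,k_2\le k-1,\qquad k_3\le k-2 ,
\end{equation}
and these conditions imply
\begin{equation}\label{weights}
k-8\le[k_1+1]+[k_2+1]+[k_3+2]\le k-4 .
\end{equation}
Put $\ell:=k-4$ and
\begin{gather*}
M_k':=\max_{j,\,|\beta|=k}\|\chi^{2\ell+1}Y_j\partial^\beta u\|_m,\qquad M_k'':=\max_{|\beta|=k}\|\chi^{2\ell+2}\partial^\beta u\|_{m,2},\\
\Sigma_k:=\sum_{\eqref{range}}\frac{k!}{k_1!k_2!k_3!}M_{k_1+1}M_{k_2+1}M_{k_3+2}.
\end{gather*}
By \eqref{weights}, we can distribute $\chi^{2\ell+2}$ among the three factors, leaving over a power of $\chi$ with exponent between $2$ and $10$. Since $H^m$ is an algebra,
\begin{equation}\label{Lbound}
\|\chi^{2\ell+2}L\partial^\beta u\|_m\le C(kM_k'+\Sigma_k).
\end{equation}

\emph{Step 2: a recursive inequality.} Let $f:=\chi^{2\ell}\partial^\beta u$, and apply \eqref{max} to $\chi^2f$. Expanding $L(\chi^{2\ell+2}\partial^\beta u)$ and using \eqref{Lbound}, we get
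\[
M_k''\le C(kM_k'+k^2M_k+\Sigma_k),\qquad M_{k+1}\le C(M_k''+kM_k).
\]
Next, observe that
\begin{align*}
\chi^{2\ell+1}Y_j\partial^\beta u&=\chi Y_jf-2\ell(Y_j\chi)f,\\
(\chi Y_j)^2f&=Y_j^2(\chi^2f)-3(Y_j\chi)\chi Y_jf-Y_j^2(\chi^2)f .
\end{align*}
We use \eqref{interp} with $Y=\chi Y_j$ and with $r$ a large multiple of $k$. It gives $kM_k'\le\eps M_k''+C_\eps k^2M_k$ for every $\eps>0$. Altogether,
\begin{equation}\label{rec}
M_{k+1}\le C(k^2M_k+\Sigma_k)\qquad(k\ge5).
\end{equation}

\emph{Step 3: induction.} Choose $C_0\ge1$ larger than $M_1,\dots,M_5$, and assume \eqref{goal} up to the index $k\ge5$. Since $[j]!$ is comparable to $j!/j^4$, \eqref{weights} gives
\[
\Sigma_k\le CC_0^3R^{k-4}\,k!\sum_{\eqref{range}}\frac{k_1!\,k_2!\,k_3!}{(k_1+1)^6(k_2+1)^6(k_3+1)^4}.
\]
The terms with $k_1\ge k/3$ or $k_2\ge k/3$ add up to at most $Ck!/k^6$, because $k_1!k_2!k_3!\le k!$. In the other terms $k/3\le k_3\le k-2$, so that $k_1!k_2!k_3!\le k!/\binom k2$, and the same bound holds. Hence \eqref{rec} yields $M_{k+1}\le CC_0^3R^{k-4}((k-3)!)^2$. Taking $R\ge CC_0^2$ closes the induction.
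\end{proof}

\begin{prop}\label{flow}
For every $p\in U$ and $k\in\N$ there is a ball $B'$ centred at $p$ such that $\tau\mapsto\phi_\tau$ extends to a holomorphic map from a neighbourhood of $0\in\C$ into $C^k(\overline{B'};\C^{2n})$.
\end{prop}

\begin{proof}
Fix a ball $B\Subset U$ centred at $p$, an adapted frame $Y_j$ near $\overline B$, and $m>n+k$. Let $\chi\in C_c^\infty(B)$ equal $1$ near $p$. Its support $K$ will be taken small.

\emph{Step 1: a change of variables.} For small real $\tau$, the map $\Phi_\tau(z):=\phi_{\tau\chi(z)}(z)$ is a diffeomorphism of $B$ which is the identity outside $K$. Since $V\circ\phi_\sigma=D\phi_\sigma V$, we have
\[
D\Phi_\tau=(D\phi_\sigma)|_{\sigma=\tau\chi}\,(I+\tau V\otimes\nabla\chi).
\]
By Lemma \ref{struct}\,(i), $\Phi_\tau$ preserves $\cD$ and has Jacobian $J_\tau:=e^{n\tau\chi}(1+\tau V\chi)$.

Given maps $\Phi,W$ from $B$ to $\R^{2n}$, let $(g^{ij})$ be the inverse of the matrix $(\langle Y_i\Phi,Y_j\Phi\rangle)$. Define, componentwise in $W$,
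\[
\mathcal F(\tau,\Phi,W):=-\sum_{i,j}Y_i^\dagger\Big(\frac{J_\tau\,g^{ij}}{|W+4\Phi^*|}\,Y_jW\Big).
\]
The vectors $Y_i\Phi_\tau(z)$ are a basis of $\cD$ at $\Phi_\tau(z)$, and $\xi(z)=\Xi(z)+4z^*$. Changing variables in the weak form of $L\Xi=0$, we therefore obtain
\begin{equation}\label{pull}
\mathcal F(\tau,\Phi_\tau,\Xi\circ\Phi_\tau)=0 .
\end{equation}

\emph{Step 2: $\Xi\circ\Phi_\tau$ is a holomorphic function of $(\tau,\Phi_\tau)$.} Let $\cH$ be the completion, in the norm $\|\cdot\|_{m,2}$ of the frame $Y_j$, of the smooth $\C^{2n}$-valued functions supported in $K$. Up to an equivalent norm, $\cH$ is a Hilbert space. We extend the scalar product of $\R^{2n}$ bilinearly.

The expression $\mathcal F(\tau,\mathrm{id}+h,\Xi+w)$ involves only $h$, $w$ and their first and second derivatives along the $Y_j$. Since $H^m$ is an algebra, it defines a holomorphic map from a neighbourhood of the origin in $\C\times\cH\times\cH$ into $H^m(B;\C^{2n})$. Its derivative with respect to $w$ at the origin is
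\[
\mathcal Mw=Lw+\sum_jb_jY_jw+b_0w ,
\]
where the $b_j$ are smooth matrices independent of $\chi$. Integration by parts gives
\[
\sum_j\|Y_jw\|_0^2\le C(\|\mathcal Mw\|_0\|w\|_0+\|w\|_0^2).
\]
Integration along the curves of $Y_1$ gives $\|w\|_0\le C\operatorname{diam}(K)\|Y_1w\|_0$ for small $K$. So, if $K$ is small enough, $\|w\|_0\le C\|\mathcal Mw\|_0$. By \eqref{max}, $\|w\|_{m,2}\le C\|\mathcal Mw\|_m$ on $\cH$, and thus $\mathcal M$ has a bounded left inverse $\mathcal R$.

We apply the holomorphic implicit function theorem to $\mathcal R\mathcal F$. It provides a holomorphic $\cH$-valued map $\mathcal W$ such that every small solution of $\mathcal F(\tau,\mathrm{id}+h,\Xi+w)=0$ satisfies $w=\mathcal W(\tau,h)$.

\emph{Step 3: a holomorphic differential equation.} The curve $h(\tau):=\Phi_\tau-\mathrm{id}$ is $C^1$ with values in $\cH$, and $h'(\tau)=\chi\,V\circ\Phi_\tau$. By \eqref{pull} and Step 2, for small real $\tau$
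\[
h'=-\tfrac14\chi\,\big(\xi+4h^*+\mathcal W(\tau,h)\big)^*,\qquad h(0)=0 .
\]
The right-hand side is holomorphic from a neighbourhood of the origin in $\C\times\cH$ into $\cH$. By Cauchy's theorem, $h$ extends holomorphically to small complex $\tau$. Since $\cH$ embeds in $C^k$ and $\Phi_\tau=\phi_\tau$ near $p$, the proposition follows.
\end{proof}

\section{Wave packets for the linearized equation}\label{secjac}

We now construct rapidly oscillating solutions of $Lv=0$ whose decay along a prescribed characteristic curve is slow. The main result is Proposition \ref{packet}. We first introduce suitable coordinates, and then prove a continuation lemma.

Fix $p\in U$ and $T>0$ such that $\tau\mapsto\phi_\tau(p)$ is defined and injective on $[0,T]$, and put $q:=\phi_T(p)$. Let $\xi_0:=\xi(p)$, and let $e_1,\dots,e_{2n-2}$ be a basis of $\{\xi_0,\xi_0^*\}^\perp$. For small $\zeta=(\theta,\eta)\in\R\times\R^{2n-2}$ set
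\[
\iota(\zeta):=p+\theta\xi_0+\sum_j\eta_j\Big(e_j-\frac{\langle\xi(p+\theta\xi_0),e_j\rangle}{\langle\xi(p+\theta\xi_0),\xi_0\rangle}\,\xi_0\Big).
\]
This parametrizes a hypersurface transversal to $V$. Moreover $\iota^*\lambda(\partial_\theta)\ne0$, while $\iota^*\lambda(\partial_{\eta_j})=0$ on $\{\eta=0\}$. Choose $\omega\in\R^{2n-2}$ so that each $D\phi_T(p)e_j+\omega_jV(q)$ is orthogonal to $V(q)$, and define
\begin{equation}\label{Psi}
\Psi(\tau,\zeta):=\phi_{T-\tau+\langle\omega,\eta\rangle}(\iota(\zeta)).
\end{equation}
Thus $\Psi(0,0)=q$ and $\Psi(T,0)=p$. For small $r>0$, $\Psi$ is a diffeomorphism near $Q:=[-r,T+r]\times\overline{B_r}$, where $B_r$ is the ball of radius $r$ about $0$ in $\R^{2n-1}$. We identify functions on $\Psi(Q)$ with functions on $Q$.

By Lemma \ref{struct}\,(i) and $\lambda(V)=0$, the form $\Psi^*\lambda$ is a nonvanishing multiple of $\iota^*\lambda$. In these coordinates, therefore, $\cD$ is spanned by fields that do not depend on $\tau$:
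\begin{equation}\label{Z}
Z_0=\partial_\tau,\qquad Z_j=\partial_{\eta_j}+d_j(\zeta)\,\partial_\theta,\qquad |d_j(\zeta)|\le C|\eta| .
\end{equation}
The Dirichlet form $\int\langle A(\xi)\nabla v,\nabla\psi\rangle\ud z$ becomes
\[
\cE(v,\psi):=\int\sum_{i,k\ge0}a^{ik}\,Z_iv\,Z_k\psi\ud\tau\ud\zeta,\qquad a:=\frac{|\det D\Psi|}{4|\partial_\tau\Psi|}\,\big(\langle Z_i\Psi,Z_k\Psi\rangle\big)^{-1}.
\]
The matrix $a$ is positive definite. By the choice of $\omega$,
\begin{equation}\label{block}
a^{0k}(0,0)=0\qquad\text{for }k\ge1 .
\end{equation}
We have $\Psi(\tau,\cdot)=\phi_{\tau_1-\tau}\circ\Psi(\tau_1,\cdot)$ for each $\tau_1\in[0,T]$. By Proposition \ref{flow} and compactness, after decreasing $r$, the map $\tau\mapsto a(\tau,\cdot)\in C^0(\overline{B_r})$ extends holomorphically to a complex neighbourhood of $[-r,T+r]$.

\begin{lem}\label{ext}
Let $\alpha\in(\pi/3,\pi/2)$. There exist $\rho,C>0$ and a bounded connected open set $O\subset\C$, containing $(0,T]$ and the sector $\{0<|\tau|<\rho,\ |\arg\tau|<\alpha\}$, with the following property. Suppose that $v\in C^\infty(Q)$ satisfies
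\[
Lv=0\ \text{ in }Q\cap\{\tau>0\},\qquad\int_Q\Big(v^2+\sum_i(Z_iv)^2\Big)\le1 ,
\]
and that $g$ is supported in $B_\rho$ with $\|g\|_{L^2}=1$. Then $F(\tau):=\int v(\tau,\zeta)g(\zeta)\ud\zeta$ extends from $(0,T]$ to a holomorphic function in $O$, and $|\tau F(\tau)|\le C$ there.
\end{lem}

\begin{proof}
\emph{Step 1: the deformed form.} Let $\eps>0$ be small; it will be fixed in Step 2. Choose $r_0\in(0,r)$ such that $|a(\tau,\zeta)-a(0,0)|\le\eps$ for complex $|\tau|\le r_0$ and $\zeta\in B_{r_0}$. Take $\kappa\in C_c^\infty(B_{r_0})$ with $0\le\kappa\le1$ and $\kappa=1$ near $0$. Then take $\tau_0\in(0,T)$ with
\[
8\tau_0\le r_0,\qquad\tau_0|Z_i\kappa|\le\eps\quad\text{for all }i .
\]
Let $h$ be the piecewise affine function with $h(0)=h(5\tau_0)=0$ and $h(\tau_0)=1$. Put
\[
Q_0:=(0,5\tau_0)\times B_{r_0},\qquad\Gamma:=\{\tau\in\C:0<|\tau|<2\tau_0,\ |\arg\tau|<\alpha\}.
\]
For $\sigma\in\C$ with $\tau_0+\sigma\in\Gamma$, define on $Q_0$
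\[
J:=1+\sigma h'\kappa,\qquad Z_0^\sigma:=J^{-1}\partial_\tau,\qquad Z_i^\sigma:=Z_i-\sigma h\,(Z_i\kappa)\,Z_0^\sigma\quad(i\ge1),
\]
and consider the complex bilinear form
\[
\cE_\sigma(f,\psi):=\int_{Q_0}J\sum_{i,k}a^{ik}(\tau+\sigma h\kappa,\zeta)\,Z_i^\sigma f\,Z_k^\sigma\psi\ud\tau\ud\zeta .
\]
If $\sigma$ is real, then $\Theta_\sigma(\tau,\zeta):=(\tau+\sigma h\kappa,\zeta)$ is a bi-Lipschitz map of $\overline{Q_0}$ which fixes the boundary. In that case a change of variables gives
\begin{equation}\label{real}
\cE_\sigma(v\circ\Theta_\sigma,\psi)=0\quad\text{for all }\psi\in C_c^\infty(Q_0),\qquad v\circ\Theta_\sigma-v\in H^1_0(Q_0).
\end{equation}

\emph{Step 2: coercivity.} Notice that $|\sigma|\le3\tau_0$. For $\tau<\tau_0$, $J$ is a convex combination of $1$ and $(\tau_0+\sigma)/\tau_0$. For $\tau>\tau_0$, we have $|J-1|\le3/4$. In both cases
\[
|\arg J|\le\alpha,\qquad c\,|\tau_0+\sigma|\le|J|\le2
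\]
for some $c>0$. Let $e_\sigma(f):=|J|^{-1}|\partial_\tau f|^2+|J|\sum_{i\ge1}|Z_if|^2$. By \eqref{block}, the integrand of $\cE_\sigma(f,\bar f)$ equals
\[
J^{-1}a^{00}(0,0)\,|\partial_\tau f|^2+J\sum_{i,k\ge1}a^{ik}(0,0)\,Z_if\,Z_k\bar f+O(\eps)\,e_\sigma(f),
\]
where the constant in $O(\eps)$ depends only on $n$ and $a(0,0)$. Moreover $\operatorname{Re}J^{\pm1}\ge|J|^{\pm1}\cos\alpha$. Put $|f|_\sigma^2:=\int_{Q_0}e_\sigma(f)$. If $\eps$ is small in terms of $\alpha$ and $a(0,0)$, we get, uniformly in $\sigma$,
\[
\operatorname{Re}\cE_\sigma(f,\bar f)\ge c|f|_\sigma^2,\qquad|\cE_\sigma(f,\psi)|\le C|f|_\sigma|\psi|_\sigma .
\]

\emph{Step 3: extension to $\Gamma$.} Let $\cH_0$ be the completion of $C_c^\infty(Q_0;\C)$ in the norm $|\cdot|_0$. By the Lax--Milgram lemma, there is a unique $v_\sigma\in v+\cH_0$ with $\cE_\sigma(v_\sigma,\cdot)=0$ on $\cH_0$. It satisfies
\[
\|\partial_\tau(v_\sigma-v)\|_{L^2}\le\sqrt2\,|v_\sigma-v|_\sigma\le C|v|_\sigma\le C|\tau_0+\sigma|^{-1/2}.
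\]
The forms $\cE_\sigma$ depend holomorphically on $\sigma$, hence so does $v_\sigma$. The trace on $\{\tau=\tau_0\}$ of an element of $\cH_0$ is bounded in $L^2$ by its $\tau$-derivative. Therefore
\[
\sigma\longmapsto\int v_\sigma(\tau_0,\zeta)\,g(\zeta)\ud\zeta
\]
is holomorphic and bounded by $C|\tau_0+\sigma|^{-1/2}$. Choose $\rho<\tau_0$ so that $\kappa=1$ on $B_\rho$. For real $\sigma$, \eqref{real} and uniqueness give $v_\sigma=v\circ\Theta_\sigma$, so the function above equals $F(\tau_0+\sigma)$.

\emph{Step 4: extension near $[\tau_0,T]$.} Given $\tau_1\in[\tau_0,T]$, we repeat the construction with a narrow tent function $h$ peaked at $\tau_1$. For $|\sigma|$ small, $\cE_\sigma$ is coercive, being close to $\cE$. Thus $F$ has a bounded holomorphic extension to a small disc centred at $\tau_1$, with radius and bound independent of $v$ and $g$.

Let $O$ be the union of $\Gamma$ and of finitely many such discs covering $[\tau_0,T]$. Any nonempty intersection of two of these sets is convex and contains a real interval. Hence the extensions agree on overlaps.
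\end{proof}

Fix a nonzero $b_0\in C_c^\infty(\R^{2n-2})$. Given a nonzero $b\in C_c^\infty(\R)$ and a large $\mu$, we define
\begin{equation}\label{gmu}
g_\mu(\theta,\eta):=c_\mu\cos(\mu^2\theta)\,b(\theta)\,b_0(\mu\eta),
\end{equation}
where $c_\mu>0$ is determined by $\|g_\mu\|_{L^2}=1$. Then $c_\mu$ is comparable to $\mu^{n-1}$. Although $g_\mu$ oscillates with frequency $\mu^2$, \eqref{Z} shows that
\begin{equation}\label{Zg}
\|Z_jg_\mu\|_{L^2}\le C\mu .
\end{equation}

\begin{prop}\label{packet}
Let $\gamma>1$, and let $\cL$ be given by Proposition \ref{pert} for a compact set $K\supset\Psi(Q)$. If the support of $b$ is close enough to $0$, then for large $\mu$ there are $f_\mu\in C^\infty(\T)$ such that:
\begin{enumerate}[\rm(i)]
\item $\supp f_\mu\subset\Psi([-1/\mu,0]\times\supp g_\mu)$;
\item for each $k$, $\|f_\mu\|_k$ grows at most polynomially in $\mu$;
\item for every nondegenerate compact interval $I\subset(0,T]$ and all large $\mu$,
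\[
\max_{\tau\in I}\Big|\int(\cL^{-1}f_\mu)(\Psi(\tau,\zeta))\,g_\mu(\zeta)\ud\zeta\Big|\ge\exp(-\mu^\gamma).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\alpha\in(\pi/3,\pi/2)$ with $\pi/(2\alpha)<\gamma$. Let $\rho$ and $O$ be as in Lemma \ref{ext}, and assume $\supp b\subset(-\rho/2,\rho/2)$. Put $\delta:=c_0/\mu$, where $c_0\in(0,1)$ will be chosen later. Fix $\vartheta\in C_c^\infty((-1,0))$ with $\vartheta\ge0$ and $\int\vartheta=1$. We define $f_\mu$ by
\[
(f_\mu\circ\Psi)\,|\det D\Psi|=\delta^{-1}\vartheta(\tau/\delta)\,g_\mu(\zeta)
\]
and by $f_\mu=0$ outside $\Psi(Q)$. Statements (i) and (ii) are immediate. Let
\[
v:=\cL^{-1}f_\mu,\qquad F(\tau):=\int v(\tau,\zeta)g_\mu(\zeta)\ud\zeta,\qquad E:=(\cL v,v).
\]
Observe that $E=\int\delta^{-1}\vartheta(\tau/\delta)F(\tau)\ud\tau$ is an average of $F$ over $(-\delta,0)$.

\emph{Step 1: a lower bound near the source.} By Proposition \ref{pert}\,(i), we have $\int_Q(v^2+\sum(Z_iv)^2)\le CE$. Hence
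\begin{equation}\label{holder}
|F(\tau)|\le C\sqrt E,\qquad|F(\tau)-F(\tau')|\le C\sqrt{E\,|\tau-\tau'|}.
\end{equation}
The first inequality gives $E\le C$. Take $\psi(\tau,\zeta):=\psi_0(\mu\tau)g_\mu(\zeta)$, where $\psi_0\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. By \eqref{Zg}, $(\cL\psi,\psi)=\cE(\psi,\psi)\le C\mu$. The Cauchy--Schwarz inequality then gives
\[
1=(f_\mu,\psi)=(\cL v,\psi)\le\sqrt{C\mu E}.
\]
These constants do not depend on $c_0$. If $c_0$ is small, \eqref{holder} yields
\begin{equation}\label{near}
F(\delta)\ge E-C\sqrt{2E\delta}\ge E/2\ge c/\mu .
\end{equation}

\emph{Step 2: transport of the lower bound.} Since $E\le C$ and $f_\mu=0$ for $\tau>0$, Lemma \ref{ext} applies to a fixed multiple of $v$. So $F$ is holomorphic in $O$ and $|\tau F(\tau)|\le M$ there, with $M$ independent of $\mu$. By \eqref{near}, $F$ does not vanish identically on $I$, and we may write $\max_I|\tau F(\tau)|=Me^{-\Lambda}$ with $\Lambda\ge0$.

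Let $\mathfrak h$ be the harmonic measure of $I$ in the connected open set $O\setminus I$. It is a positive harmonic function, independent of $\mu$. The two-constants theorem gives
\[
|\tau F(\tau)|\le Me^{-\Lambda\mathfrak h(\tau)}\qquad\text{in }O\setminus I .
\]
The map $\tau\mapsto\tau^{\pi/(2\alpha)}$ sends a small sector of half-angle $\alpha$ onto a half-disc. Harnack's inequality, in a disc tangent to the flat side at $0$, shows that $\mathfrak h(\delta)\ge c\,\delta^{\pi/(2\alpha)}$. Comparing with \eqref{near}, we obtain
\[
\Lambda\le C\mu^{\pi/(2\alpha)}\log\mu .
\]
Since $\pi/(2\alpha)<\gamma$, statement (iii) follows.
\end{proof}

\section{Nowhere analytic minimizers}\label{secfin}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Statement (i) is Proposition \ref{gevrey}. The rest is done in four steps.

\emph{Step 1: proof of {\rm(ii)}.} By Proposition \ref{flow}, near any point and for every $k$, the maps $\tau\mapsto\phi_\tau$ and $\tau\mapsto\xi\circ\phi_\tau=4(\partial_\tau\phi_\tau)^*$ are analytic at $\tau=0$ with values in $C^k$. So is $\tau\mapsto(D\phi_\tau)^{-1}$. By the chain rule and induction, $\tau\mapsto(\partial^\beta\xi)(\phi_\tau(p))$ is analytic at $0$ for all $\beta$ and $p$. This covers the derivatives of $u$ of positive order. For $u$ itself, use $\partial_\tau(u\circ\phi_\tau)=\langle\nabla u,V\rangle\circ\phi_\tau$.

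\emph{Step 2: a complete space of solutions.} Let $\Omega\Subset U$ and $m_0:=\frac12\min_{\overline\Omega}|\xi|$. Let $\mathscr S_0$ consist of the restrictions to $\Omega$ of the regular solutions $w$, each defined in some neighbourhood of $\overline\Omega$, with $|\nabla w+\xva|>m_0$ on $\overline\Omega$. Let $\mathscr S$ be its closure in the Fr\'echet space of functions on $\Omega$ with bounded derivatives of all orders. Then $\mathscr S$ is a complete metric space of regular solutions in $\Omega$, and $u\in\mathscr S$.

For a ball $B\Subset\Omega$, $s\in(1,2)$ and $M\in\N$, consider the closed set
\[
\mathscr G(B,s,M):=\Big\{w\in\mathscr S:\ \sup_B|\partial^\beta w|\le M^{|\beta|+1}(|\beta|!)^s\text{ for all }\beta\Big\}.
\]
Countably many of these sets cover all elements of $\mathscr S$ that are somewhere Gevrey of order less than $2$. By Baire's theorem, (iii) follows once we show that each of them has empty interior in $\mathscr S$.

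Suppose that $\mathscr G:=\mathscr G(B,s,M)$ has an interior point. Then it has one in $\mathscr S_0$. We rename this point $u$, and we use the notation of the previous sections for it.

\emph{Step 3: a characteristic curve leaving $\overline\Omega$.} If all forward orbits of $V$ issuing from $B$ stayed in $\overline\Omega$, they would exist for all times. By Lemma \ref{struct}\,(i), $\overline\Omega$ would contain sets of measure $e^{n\tau}|B|$ for every $\tau>0$, which is absurd. So there are $p\in B$ and $T>0$ with $q:=\phi_T(p)\notin\overline\Omega$. Taking for $T$ the first time at which the orbit reaches $q$, we may assume that the orbit is injective on $[0,T]$.

Define $\Psi$ and $Q$ as in Section \ref{secjac}, and apply Proposition \ref{pert} with $K:=\overline\Omega\cup\Psi(Q)$. Since $u\in G^s(B)$, formula \eqref{Psi} and Remark \ref{gevfacts} show that $\Psi$ is $G^s$ near $(T,0)$. Choose $r_1\in(0,\min\{r,T\})$ so small that, with $I:=[T-r_1,T]$, the following hold: $\Psi$ is $G^s$ near $I\times\overline{B_{r_1}}$, it maps this set into $B$, and
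\[
\Psi([-r_1,0]\times\overline{B_{r_1}})\cap\overline\Omega=\emptyset .
\]

\emph{Step 4: the contradiction.} Fix $\gamma\in(1,2/s)$. Choose a nonzero $b\in G^s(\R)$ supported in $(-r_1/2,r_1/2)$, with support small enough for Proposition \ref{packet}. Let $g_\mu$ and $f_\mu$ be the corresponding functions, and consider the seminorms
\[
\mathcal N_\mu(w):=\max_{\tau\in I}\Big|\int w(\Psi(\tau,\zeta))\,g_\mu(\zeta)\ud\zeta\Big|\le C\sup_B|w| .
\]
We integrate first in $\theta$ and use \eqref{gmu} and Remark \ref{gevfacts}\,a), c). This gives
\begin{equation}\label{upper}
\mathcal N_\mu(w)\le C\exp(-c\mu^{2/s})\qquad\text{for all }w\in\mathscr G ,
\end{equation}
with $C,c>0$ independent of $w$ and $\mu$.

Let $\eps_\mu:=\exp(-2\mu^\gamma)$. By Proposition \ref{packet}\,(ii), $\eps_\mu f_\mu\to0$ in $C^\infty(\T)$. Hence $w_\mu:=S(\eps_\mu f_\mu)$ is defined for large $\mu$ and tends to $0$ in $C^\infty(\T)$. Since $f_\mu$ vanishes near $\overline\Omega$, Proposition \ref{pert}\,(ii) gives $u+w_\mu\in\mathscr S_0$. As $u$ is an interior point of $\mathscr G$, we have $u+w_\mu\in\mathscr G$ for large $\mu$.

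We now apply \eqref{upper} to $u$ and to $u+w_\mu$, and we use Propositions \ref{packet}\,(iii) and \ref{pert}\,(iii):
\begin{align*}
\exp(-3\mu^\gamma)\le\mathcal N_\mu(\eps_\mu\cL^{-1}f_\mu)&\le\mathcal N_\mu(w_\mu)+C\eps_\mu^2\|f_\mu\|_{n+3}^2\\
&\le C\exp(-c\mu^{2/s})+C\mu^C\exp(-4\mu^\gamma).
\end{align*}
Since $\gamma<2/s$, this is false for large $\mu$. The theorem is proved.
\end{proof}

Although analyticity fails, part of the unique continuation property survives.

\begin{cor}\label{ucp}
Let $n\ge2$ and let $u_1,u_2$ be regular solutions in $U$. If $u_1-u_2$ vanishes to infinite order at $p$, then it does so along the whole characteristic curve of $u_1$ through $p$.
\end{cor}

\begin{proof}
Let $\gamma_i$ be the maximal characteristic curve of $u_i$ with $\gamma_i(0)=p$. The two curves have the same Taylor series at $0$, and so do $(\partial^\beta u_1)\circ\gamma_1$ and $(\partial^\beta u_2)\circ\gamma_2$ for each $\beta$. By Theorem \ref{main}\,(ii), they agree on their common interval of existence. The two intervals coincide, because a maximal curve leaves every compact subset of $U$ at a finite endpoint.
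\end{proof}

We close with two examples. The first restates the result for the Dirichlet problem, and the second shows that the assumption $n\ge2$ is needed in Theorem \ref{main}\,(i).

\begin{es}\label{esball}
Let $n\ge2$ and let $B$ be a ball with $0\notin\overline B$. The function $u=0$ is a regular solution in $\R^{2n}\setminus\{0\}$. Apply Theorem \ref{main}\,(iii) on a slightly larger ball, and set $\varphi_j:=u_j|_{\partial B}$. Then $\varphi_j\to0$ in $C^\infty(\partial B)$. By Remark \ref{calib}, $u_j$ is the unique minimizer of $\area$ in $\BV(B)$ with trace $\varphi_j$. It is of class $G^2$ near $\overline B$ and has no characteristic points, but it is not analytic near any point.
\end{es}

\begin{es}
Let $n=1$ and $u(x,y):=2xy+h(y)$, with $h\in C^\infty(\R)$; these solutions appear in \cite{CHMY}. Here $\nabla u+\xva=(0,4x+h'(y))$, so $u$ is a regular solution in $\{4x+h'(y)>0\}$. Since $h$ is arbitrary, regular solutions in $\bbH^1$ need not belong to any Gevrey class.
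\end{es}

\end{document}
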